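# Additive and linear structure in multi-dimensional scaling, with application to microbiome distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that classical multi-dimensional scaling with the Manhattan, Bray–Curtis or weighted UniFrac distance is an additive model, up to an error that can be read off the scree plot. For any data, an axis with eigenvalue $\lambda$ has $R^2\ge\lambda/(\lambda+\nu)$ on a sum of functions of single taxa or clades, where $-\nu$ is the most negative eigenvalue. The bound is sharp. It has versions that remain informative when variables outnumber samples and that apply to new samples. For unweighted UniFrac, pairwise terms are needed and higher-order terms are not. For Gaussian data we find the best generalized Euclidean approximation to any weighted $\ell_1$ distance, and we prove that the first axis is mostly linear, whatever the dimension, covariance or tree. When no axis dominates, this approximation to weighted UniFrac is double principal coordinates analysis on a tree with rescaled branches.

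## 1. Introduction

Microbiome samples are routinely displayed by classical multi-dimensional scaling (MDS) with the Bray–Curtis distance or a version of UniFrac (Lozupone and Knight, 2005; Lozupone et al., 2007). The reader of such a plot wants to know how the taxa determine the position of a sample. In principal components analysis the position is a sum of contributions, one for each variable, and the biplot draws them. With the distances above, the squared distance couples every pair of variables, and it is not clear that any such decomposition exists.

Fukuyama (2020) approached the problem through *local biplot axes*, the derivatives of the map from data space to embedding space. She proved that these are constant for generalized Euclidean distances, for which MDS is generalized principal components analysis (gPCA). In examples, the axes for the Manhattan distance and weighted UniFrac were nearly constant too. Those for weighted UniFrac varied smoothly along the tree and resembled the axes of double principal coordinates analysis (DPCoA; Pavoine et al., 2004). She left open how to quantify such approximations and how to choose the approximating distance.

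Earlier global descriptions are either exact for a narrow class of distances or fitted without a guarantee. The nonlinear biplots of Gower and Harding (1988) give an exact decomposition when the *squared* distance is a sum over variables, which excludes the distances above. Satten et al. (2017), Wang et al. (2019) and Huang et al. (2026) construct linear descriptions of an ordination. The last of these also proves a concentration theorem, in which the approximation error enters as a given tolerance. We know of no earlier a priori bound on such an error. The negative eigenvalues of these distances have been studied as a defect of the embedding (Legendre and Anderson, 1999; Sonthalia et al., 2021).

In this paper we prove that a global decomposition always exists up to an error controlled by the negative eigenvalues. This requires no assumption on the data beyond finite moments. We then show that for Gaussian data the leading coordinates are largely linear, and we identify the gPCA that they approximate. The first part builds on the conditional positive definiteness of powers of distances (Micchelli, 1986), the positive definiteness of ecological similarity coefficients (Gower and Legendre, 1986), and a factorization lemma of Douglas (1966). The second uses an inequality of Guo and Zhang (2022). It differs from the linearization of kernel matrices by El Karoui (2010) in that it holds in each fixed dimension and concerns distances that are not functions of the Euclidean one.

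## 2. Notation

- $\mu$ is the distribution of the samples. It may be a population or the empirical distribution of $n$ samples.
- $L^2_0$ is the space of mean-zero functions in $L^2(\mu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The same symbols are used in other Hilbert spaces.
- $A\preceq B$ means that $B-A$ is positive semidefinite.
- $d$ is a dissimilarity with $\iint d^4\,d\mu\,d\mu<\infty$.
- $d_Q(x,y)^2=(x-y)^TQ(x-y)$, with $Q\succeq0$, defines a generalized Euclidean distance.
- $t_1,\dots,t_B$ are real functions of a sample, called *summaries*, and $l_1,\dots,l_B$ are positive weights.
- $C$ is an absolute constant whose value may change between occurrences.

## 3. Methods

### 3.1 Multi-dimensional scaling of a distribution

The MDS operator $K$ is the compact self-adjoint operator on $L^2_0$ given by
$$\langle u,Kv\rangle=-\frac12\iint d(x,y)^2u(x)v(y)\,d\mu(x)\,d\mu(y).$$
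For an empirical distribution it is $1/n$ times the usual doubly centered matrix. Lim and Mémoli (2022) discuss the general case.

A *principal coordinate* $f_j$ is an eigenfunction with eigenvalue $\lambda_j>0$, scaled so that $\|f_j\|^2=\lambda_j$. Different coordinates are taken to be orthogonal, and $\lambda_1$ is the largest eigenvalue. The formula of Gower (1968) extends $f_j$ to any point $z$:
$$f_j(z)=\text{const}-\frac1{2\lambda_j}\int d(z,y)^2f_j(y)\,d\mu(y).\tag{1}$$
The gradients $\nabla f_j(z)$ form the local biplot axes at $z$. We write $-\nu$ for the most negative eigenvalue of $K$, with $\nu=0$ if there is none.

### 3.2 Distances built from one-dimensional summaries

**Definition 3.1** (Decomposable distances). The dissimilarity $d$ is *decomposable of order $q$* if there are measurable maps $\Phi_b$ from $\mathbb R$ to separable Hilbert spaces with
$$d(x,y)^q=\sum_b\|\Phi_b(t_b(x))-\Phi_b(t_b(y))\|^2 .$$
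A function is *additive* if it is in the $L^2(\mu)$-closure of the sums $\sum_bg_b(t_b(x))$ with square-integrable terms. We write $\Phi(x)=(\Phi_b(t_b(x)))_b$. The *energy* $\mathcal E(g)$ is the least $\|\beta\|^2$ for which $g=\text{const}+\langle\beta,\Phi\rangle$.

The main example is the weighted $\ell_1$ distance
$$d(x,y)=\sum_bl_b|t_b(x)-t_b(y)|.\tag{2}$$
It has order $1$, with $\Phi_b(t)=\sqrt{l_b}\,(\mathbf 1_{(-\infty,t)}-\mathbf 1_{(-\infty,0)})\in L^2(\mathbb R)$. The energy is then the least value of $\sum_bl_b^{-1}\int(g_b')^2$ over representations of $g$.

Taking $t_b(x)=x_b$ gives the Manhattan distance, which on relative abundances is twice Bray–Curtis. Taking $l_b$ to be the length of branch $b$, and $t_b$ the relative abundance of the clade below it, gives weighted UniFrac. The Minkowski distance with exponent $q\le2$ is decomposable of order $q$ (Schoenberg, 1938).

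### 3.3 Properties of principal coordinates

All proofs are in the Appendix.

#### 3.3.1 Negative eigenvalues bound the departure from additivity

Our main result applies to every data distribution and involves neither the number of variables nor an eigenvalue gap.

**Theorem 3.1** (Additivity). *Let $d$ be decomposable of order $q\in[1,2]$. Let $f=(f_1,\dots,f_k)$ be principal coordinates, let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_k)$, and let $g_j$ be the orthogonal projection of $f_j$ onto the additive functions. Then*
$$\mathrm{Cov}(f-g)\preceq\nu\Lambda(\Lambda+\nu I)^{-1}\preceq\nu I .$$
*In particular,*
$$R_j^2:=\frac{\mathrm{Var}(g_j)}{\mathrm{Var}(f_j)}\ \ge\ \frac{\lambda_j}{\lambda_j+\nu}.\tag{3}$$

Thus the non-additive part of the plot has variance at most $\nu$ in every direction, however many axes are retained. If $\nu$ is five percent of $\lambda_j$, then axis $j$ is more than $95$ percent additive. For $q=2$ we have $\nu=0$, and we recover the exact decomposition of Gower and Harding (1988). If the summaries are binary, additive functions are affine in the summaries, and (3) justifies an ordinary linear biplot.

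Neither the bound nor the range of $q$ can be improved.

**Theorem 3.2** (Sharpness).

*(a) For every $r>1$ there are four-point distributions in the Manhattan plane, each with a principal coordinate, along which $\lambda_j/\nu\to r$ and $R_j^2\to r/(r+1)$. For $r>2$ this is the first coordinate.*

*(b) For the Minkowski distance with any exponent $q\notin[1,2]$, $0<q<\infty$, there is a finite dataset with a principal coordinate that is orthogonal to all additive functions of the variables.*

#### 3.3.2 The approximation has bounded energy

When variables outnumber samples, an unrestricted additive function can usually interpolate the data, and Theorem 3.1 alone says little. The next result shows that the approximation needs only a bounded amount of energy.

**Theorem 3.3** (Additivity with bounded energy). *Let $d$ be decomposable of order $q\in[1,2]$, scaled so that $d\le1$ on the data. Fix $\eta>0$ and put $A_\eta=2+1/(2\eta)$. Each principal coordinate $f_j$ has an additive approximation $g_j$ with*
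$$\|f_j-g_j\|^2+\frac{\nu+\eta}{A_\eta}\,\mathcal E(g_j)\le(\nu+\eta)\frac{\lambda_j}{\lambda_j+\nu}.$$
*In particular, $\|f_j-g_j\|^2\le\nu+\eta$ and $\mathcal E(g_j)\le A_\eta$.*

The minimizer of the left side is a kernel ridge regression, so $g_j$ is found by solving one $n\times n$ linear system.

#### 3.3.3 Normalized distances and pairwise terms

Several common distances have a denominator. Suppose $t_b\ge0$ and $r(x):=\sum_bl_bt_b(x)>0$, and define
$$d_{\rm BC}(x,y)=\frac{\sum_bl_b|t_b(x)-t_b(y)|}{r(x)+r(y)},\qquad d_{\rm J}(x,y)=\frac{\sum_bl_b|t_b(x)-t_b(y)|}{\sum_bl_b\max(t_b(x),t_b(y))}.$$
The first family includes Bray–Curtis on counts, the Sørensen distance and normalized weighted UniFrac. The second includes the Jaccard distance and unweighted UniFrac, for which $t_b$ indicates the presence of a clade. Both are functions of
$$s(x,y)=\frac{\sum_bl_b\min(t_b(x),t_b(y))}{r(x)+r(y)}.$$

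**Theorem 3.4** (Normalized distances). *Let $\mathcal H$ be the reproducing kernel Hilbert space of the kernel $2s$ if $d=d_{\rm BC}$, and of $s+s^2/2$ if $d=d_{\rm J}$. Each principal coordinate has an approximation $g_j=\mathrm{const}+h_j$, with $h_j\in\mathcal H$, such that*
$$\|h_j\|_{\mathcal H}\le1,\qquad\frac{\|f_j-g_j\|^2}{\|f_j\|^2}\le\frac{\nu}{\lambda_j+\nu}.$$
*Functions in $\mathcal H$ have the form $\sum_bg_b(t_b(x),r(x))$ for $d_{\rm BC}$, and $\sum_{b,b'}g_{bb'}(t_b(x),t_{b'}(x),r(x))$ for $d_{\rm J}$.*

For Bray–Curtis on relative abundances, $r\equiv1$, so Theorem 3.3 holds with no slack $\eta$ and with energy at most $1$. For unweighted UniFrac, each axis is approximated by a quadratic polynomial in clade presences, with coefficients that depend on the total branch length $r(x)$ present in the sample.

#### 3.3.4 The approximation extends to supplemental points

The functions $g_j$ also describe the map (1) on samples that were not used to build it.

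**Theorem 3.5** (Supplemental points). *Let $\mu$ be the empirical distribution of $n$ independent samples from $P$. Suppose either that $d$ has order $1$, $d\le1$ on the support of $P$, and $g_j$ is from Theorem 3.3; or that $d$ and $g_j$ are as in Theorem 3.4, in which case put $\eta=0$ and $A_\eta=1$. With probability at least $1-\delta$, for all $j$,*
$$\int(f_j-g_j)^2\,dP\le\nu+\eta+C\left(\frac1{\lambda_j}+A_\eta\right)\sqrt{\frac{\log(2/\delta)}n}.$$

#### 3.3.5 For Gaussian data the leading coordinates are close to gPCA

Constant local biplot axes correspond to linearity, which is stronger than additivity. To study it we take $t_b(x)=c_b^Tx$ in (2) and let $\mu$ be Gaussian, with a possibly singular covariance $\Sigma$. Let $\sigma_b>0$ be the standard deviation of $t_b$, and let $\rho_{bb'}$ be the correlation of $t_b$ and $t_{b'}$. Define
$$Q=\frac2\pi\sum_{b,b'}l_bl_{b'}\left[\frac{\sigma_{b'}}{\sigma_b}\sqrt{1-\rho_{bb'}^2}\;c_bc_b^T+\arcsin(\rho_{bb'})\,c_bc_{b'}^T\right],$$
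$$Q_0=\frac2\pi\Big(\sum_bl_b\sigma_b\Big)\sum_b\frac{l_b}{\sigma_b}c_bc_b^T.$$
Let $K_Q$ be the MDS operator of $d_Q$. Its eigenvalues $\xi_1\ge\xi_2\ge\cdots$ are those of gPCA with $Q$. Let $\varepsilon\in(0,1]$ be the fraction of the total variance carried by the first axis of gPCA with $Q_0$. Let $\Pi$ be the orthogonal projection of $L^2_0$ onto the centered linear functions.

**Theorem 3.6** (Linearity for Gaussian data). *The following hold for every dimension, every $\Sigma$, and every choice of $l_b$ and $c_b$.*

*(a) $K_Q=\Pi K\Pi$. Hence $Q$ minimizes the Hilbert–Schmidt norm of $K-K_{Q'}$ over all $Q'\succeq0$.*

*(b) Put $(\kappa_0,\kappa_1,\kappa_2)=(0.45,\,0.54,\,0.8)$. If $f$ is a principal coordinate with eigenvalue $\lambda>\kappa_2\xi_1$ and $h=\Pi f$, then*
$$\|f-h\|\le\frac{\kappa_0\xi_1}{\lambda-\kappa_1\xi_1}\|h\|,\qquad\|K_Qh-\lambda h\|\le\kappa_0\xi_1\|f-h\|.\tag{4}$$
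*Moreover $\xi_1\le\lambda_1\le1.28\,\xi_1$, and $\|\Pi f_1\|^2>\frac12\|f_1\|^2$.*

*(c) The inequalities (4) also hold with $\kappa_0=\kappa_1=\sqrt{\pi/3-1}+C\sqrt\varepsilon$ and $\kappa_2=0.346+C\sqrt\varepsilon$. Consequently*
$$\frac{\|\Pi f_1\|^2}{\|f_1\|^2}\ge0.92-C\sqrt\varepsilon,\qquad\lambda_1\le(1.06+C\sqrt\varepsilon)\,\xi_1.$$
*In addition, $\|\Sigma^{1/2}(Q-Q_0)\Sigma^{1/2}\|_{\rm op}\le\frac\pi2\varepsilon\,\xi_1$.*

The first inequality in (4) bounds the nonlinear part of a leading coordinate. The second says that its linear part nearly solves the gPCA eigenvalue equation. By Stein's lemma, the coefficient vector of $h$ is $\int\nabla f\,d\mu$, the average of the local biplot axes.

## 4. Results

We now work out what the theorems say about particular distances. All examples are exact calculations.

### 4.1 Weighted UniFrac and smoothing along the tree

Theorem 3.3 assigns to each branch $b$ a plane curve $t\mapsto(g_{1b}(t),g_{2b}(t))$. Up to the stated error, a sample is plotted at the sum of the points that its clade abundances select on these curves. This is a nonlinear biplot, with one trajectory for each clade.

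For the approximating map, the local biplot axis of taxon $i$ is the sum of $g_b'(t_b(x))$ over the branches above $i$. The axes of two taxa therefore differ only through the branches on the path between them. The bound $\sum_bl_b^{-1}\int(g_b')^2\le A_\eta$ limits the contribution of short branches, however large the tree is. This is a precise form of the implicit smoothing that Fukuyama (2020) observed.

Up to scale, DPCoA is gPCA with $\sum_bl_bc_bc_b^T$, where $c_b$ is the indicator vector of clade $b$ (see Evans and Matsen, 2012). So $Q_0$ is DPCoA *with branch lengths $l_b/\sigma_b$*. In the Gaussian model with small $\varepsilon$, Theorem 3.6 identifies the leading weighted UniFrac axes with this analysis, up to the errors in (4). When large clades have more variable abundances, the rescaling shortens deep branches. Weighted UniFrac should then smooth less than DPCoA, which is the order Fukuyama reported.

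### 4.2 What the distances can detect

PERMANOVA (Anderson, 2001) compares two populations $P$ and $P'$ through a between-group sum of squares. Its population value is a positive multiple of
$$D(P,P')=\iint d^2\,dP\,dP'-\frac12\iint d^2\,dP\,dP-\frac12\iint d^2\,dP'\,dP'.$$

**Corollary 4.1.** *Let $d$ be decomposable of order $q\in[1,2]$, with finite fourth moment under $(P+P')/2$. If each $t_b$ has the same distribution under $P$ and $P'$, then $D(P,P')\le0$. For the distance (2), the inequality is strict if some pair $(t_b,t_{b'})$ has different joint distributions.*

A pure change in the co-occurrence of taxa thus makes two groups look *more* alike to PERMANOVA with Bray–Curtis on relative abundances. Related blind spots of energy statistics in high dimensions were found by Zhu and Shao (2021) and Chakraborty and Zhang (2021).

Unweighted UniFrac can behave differently. On a star tree with equal branches it is the Jaccard distance. Take three groups of six taxa, and let each sample contain one uniformly and independently chosen taxon from each group. Two samples that differ in $0,1,2,3$ groups have $-d^2/2=0,-\frac18,-\frac8{25},-\frac12$. The second differences of this sequence are $-0.07$ and $0.015$.

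It follows that a product of mean-zero functions of the first and second choices is an eigenfunction, with eigenvalue
$$\tfrac1{36}\left(-\tfrac16\cdot0.07+\tfrac56\cdot0.015\right)>0 .$$
It is orthogonal to every additive function, and $r$ is constant. So the pairwise terms in Theorem 3.4 cannot be dropped.

### 4.3 Later axes can be entirely nonlinear

Take the Manhattan distance with $\mu=N(0,I_p)$ and $p\ge2$. Here $\varepsilon=1/p$ and $\xi_1=1+2(p-1)/\pi$. Put $\chi=(x_1^2-x_2^2)/2$, so that $\|\chi\|=1$. For independent standard normal $X,Y$ and $h_2(x)=(x^2-1)/\sqrt2$,
$$E|X-Y|=\tfrac2{\sqrt\pi},\qquad E\,|X-Y|h_2(X)=\tfrac1{\sqrt{2\pi}},\qquad E\,|X-Y|h_2(X)h_2(Y)=-\tfrac1{4\sqrt\pi}.$$
Expanding $d^2$ gives $\langle\chi,K\chi\rangle=p/(2\pi)$. Since $K$ preserves parity, there is an even principal coordinate with eigenvalue at least $p/(2\pi)\sim\xi_1/4$, and it has no linear part. The constant $0.346$ in Theorem 3.6(c) therefore cannot be lowered below $1/4$.

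## 5. Discussion

We have shown that MDS with the standard microbiome distances has a global description in terms of the variables. Each axis is a sum of response curves for taxa or clades, with pairwise terms added for unweighted UniFrac, and the error is bounded by the most negative eigenvalue. That eigenvalue is computed in every such analysis, so the guarantee costs nothing to check. For Gaussian data we also obtained the best generalized Euclidean approximation and dimension-free bounds on its error. For weighted $\ell_1$ distances in that model, this answers the question of Fukuyama (2020) about which gPCA is being approximated and how well.

Our bounds concern the values of the MDS map. They do not give pointwise control of its derivatives, and we do not prove that an arbitrary distance with nearly constant local biplot axes is nearly generalized Euclidean. Theorem 3.6 is a population statement, and its constants are probably not optimal. It would be useful to find the sharp constants and to obtain a version for count distributions such as the Dirichlet-multinomial.

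## Appendix: Proofs

**Lemma A.1.** *Let $d$ be decomposable of order $q\in[1,2]$, and put $\gamma=2/q$. Center $\Phi$ so that $\int\Phi\,d\mu=0$. Put $a=\|\Phi\|^2$ and $(Gu)(x)=\langle\Phi(x),\int u\Phi\,d\mu\rangle$. For every $u\in L^2_0$,*
$$\langle u,Ku\rangle\le2\gamma\,\langle a^{\gamma-1}u,Gu\rangle.\tag{5}$$
*If $q=1$, then*
$$\langle u,Ku\rangle=4\langle au,Gu\rangle-\Big(\int au\,d\mu\Big)^2-2\Big\|\int u\,\Phi\otimes\Phi\,d\mu\Big\|^2.\tag{6}$$

The case $Gu=0$ of (5) is Micchelli's (1986) conditional positive definiteness of order two, and the proof adapts his argument.

*Proof.* Put $\psi(x,y)=d(x,y)^q=a(x)+a(y)-2\langle\Phi(x),\Phi(y)\rangle$, so that $d^2=\psi^\gamma$. Since $a(x)\le\int\psi(x,y)\,d\mu(y)$, Jensen's inequality gives $a^\gamma\in L^2$. This justifies the integrals below.

For $\gamma=1$ we have $K=G\succeq0$, and (5) holds. For $\gamma=2$, expanding $\psi^2$ and using $\int u\,d\mu=0$ gives (6), and hence (5).

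For $1<\gamma<2$, put $c=\gamma(\gamma-1)/\Gamma(2-\gamma)$. Then
$$\psi^\gamma=c\int_0^\infty(e^{-\tau\psi}-1+\tau\psi)\frac{d\tau}{\tau^{1+\gamma}},\qquad\gamma a^{\gamma-1}=c\int_0^\infty(1-e^{-\tau a})\frac{d\tau}{\tau^\gamma},$$
and both integrands are nonnegative. Let $m_\tau=\int ue^{-\tau a}\Phi\,d\mu$. In the expansion
$$e^{-\tau\psi(x,y)}=e^{-\tau a(x)}e^{-\tau a(y)}\sum_{k\ge0}\frac{(2\tau)^k}{k!}\langle\Phi(x),\Phi(y)\rangle^k,$$
every term is a positive semidefinite kernel. Keeping only $k=1$ gives
$$\iint(e^{-\tau\psi}-1+\tau\psi)\,u(x)u(y)\,d\mu\,d\mu\ge2\tau(\|m_\tau\|^2-\|m_0\|^2)\ge4\tau\langle m_0,m_\tau-m_0\rangle.$$
Integrating against $c\,\tau^{-1-\gamma}d\tau$, we obtain
$$-2\langle u,Ku\rangle\ge-4\gamma\Big\langle m_0,\int ua^{\gamma-1}\Phi\,d\mu\Big\rangle,$$
which is (5). ∎

*Proof of Theorem 3.1.* Put $\phi_j=f_j/\sqrt{\lambda_j}$. The operator $K+\nu I$ is positive semidefinite and has eigenvectors $\phi_j$. So for every $u\in L^2_0$,
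$$\sum_{j\le k}(\lambda_j+\nu)\langle u,\phi_j\rangle^2\le\langle u,Ku\rangle+\nu\|u\|^2.\tag{7}$$
If $u$ is orthogonal to the additive functions, then $u\in L^2_0$ and $Gu=0$. By (5), the right side of (7) is then at most $\nu\|u\|^2$.

Let $W:\mathbb R^k\to L^2(\mu)$ send the $j$th basis vector to $\sqrt{(\lambda_j+\nu)/\lambda_j}\,(f_j-g_j)$. We have shown that $WW^*\preceq\nu I$. Hence $W^*W\preceq\nu I$, which is the covariance bound. Its diagonal entries give (3). ∎

*Proof of Theorem 3.2.* (a) Put mass $(1-e)/2$ at each of $(0,\pm1)$ and mass $e/2$ at each of $(R,\pm1)$. The kernel $-d^2/2$ equals $-1+x_2y_2$ if $x_1=y_1$. Otherwise it equals $-(R^2+2R+2)/2+(R+1)x_2y_2$.

The mean-zero function that is even in $x_2$ has eigenvalue $(R^2+2R)e(1-e)>0$. On the odd functions, in the orthonormal basis $x_2\mathbf 1_{\{x_1=0\}}/\sqrt{1-e}$, $x_2\mathbf 1_{\{x_1=R\}}/\sqrt e$, the operator is
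$$\begin{pmatrix}1-e&w\\w&e\end{pmatrix},\qquad w=(R+1)\sqrt{e(1-e)}.$$
The additive odd functions are the multiples of $x_2$, which has coordinates $(\sqrt{1-e},\sqrt e)$.

Let $e\to0$ with $w$ fixed. The odd eigenvalues tend to $\lambda$ and $-\nu$, where $\lambda-\nu=1$ and $\lambda\nu=w^2$. The eigenvector for $\lambda$ tends to a multiple of $(\lambda,w)$. Thus $R_j^2\to\lambda^2/(\lambda^2+w^2)=\lambda/(\lambda+\nu)$.

The ratio $\lambda/\nu=1+1/\nu$ takes every value in $(1,\infty)$ as $w$ varies. The even eigenvalue tends to $\lambda\nu$, which is less than $\lambda$ when the ratio exceeds $2$.

(b) Take the uniform distribution on $\{0,1\}^p$ and put $\gamma=2/q$. For $p\ge2$, the function $(-1)^{x_1+\dots+x_p}$ is an eigenfunction orthogonal to all additive functions. For $p=2$ its eigenvalue is $(2-2^\gamma)/8$, which is positive if $q>2$. For $p=3$ it is $(3^\gamma-3\cdot2^\gamma+3)/16$. This is positive if $q<1$, because $t^\gamma$ then has a positive third derivative. ∎

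**Lemma A.2.** *Let $S$ be a bounded operator from a Hilbert space to $L^2_0$, and suppose $K\preceq SS^*+\eta I$ with $\eta\ge0$. For each $j$ there is a $\beta_j$ with $\|\beta_j\|\le1$ and*
$$\|f_j-S\beta_j\|^2+(\nu+\eta)\|\beta_j\|^2\le(\nu+\eta)\frac{\lambda_j}{\lambda_j+\nu}.$$

*Proof.* Douglas's lemma (1966) states that $WW^*\preceq VV^*$ implies $W=VZ$ for a contraction $Z$. Take $V(\beta,e)=S\beta+\sqrt{\nu+\eta}\,e$, so that $VV^*\succeq K+\nu I$. The inequality (7) holds for any $d$. With the lemma, it gives $\sqrt{\lambda_j+\nu}\,\phi_j=S\beta+\sqrt{\nu+\eta}\,e$ for some $\beta,e$ with $\|\beta\|^2+\|e\|^2\le1$. Multiply by $\sqrt{\lambda_j/(\lambda_j+\nu)}$. ∎

*Proof of Theorem 3.3.* We have $0\le a\le1$ and $\|G\|_{\rm op}\le\operatorname{tr}G=\frac12\iint d^q\le\frac12$. Since $|a^{\gamma-1}-\frac12|\le\frac12$ and $\gamma\le2$, (5) gives
$$\langle u,Ku\rangle\le2\langle u,Gu\rangle+2\|u\|\,\|Gu\|\le2\langle u,Gu\rangle+\eta\|u\|^2+\frac{\|Gu\|^2}\eta\le A_\eta\langle u,Gu\rangle+\eta\|u\|^2.$$
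Apply Lemma A.2 with $S\beta=\sqrt{A_\eta}\,\langle\beta,\Phi\rangle$. Then $SS^*=A_\eta G$ and $\mathcal E(S\beta)\le A_\eta\|\beta\|^2$. ∎

*Proof of Theorem 3.4.* We have $s(x,y)=\langle\Theta(x),\Theta(y)\rangle$, where $\Theta(x)$ has components
$$\Theta_b(x)(v,\tau)=\sqrt{l_b}\,\mathbf 1_{\{v<t_b(x)\}}e^{-\tau r(x)}\in L^2\big((0,\infty)^2\big).$$
Thus every power $s^k$ is positive semidefinite, and the functions in $\mathcal H$ have the stated forms. Also $0\le s\le\frac12$. Since $d_{\rm BC}=1-2s$ and $d_{\rm J}=(1-2s)/(1-s)$,
$$-\tfrac12d_{\rm BC}^2=-\tfrac12+2s-2s^2,\qquad-\tfrac12d_{\rm J}^2=-\tfrac12+s+\tfrac12s^2-\tfrac12\sum_{k\ge4}(k-3)s^k.\tag{8}$$
Define $S:\mathcal H\to L^2_0$ by $Sh=h-\int h\,d\mu$. Discarding the negative terms in (8) gives $K\preceq SS^*$. Apply Lemma A.2 with $\eta=0$. ∎

*Proof of Theorem 3.5.* We use a Hilbert-valued map $\Psi$ that does not depend on the sample and satisfies $\|\Psi\|\le C$ on the support of $P$. We require that the constant $1$ and each $d(\cdot,y)^2$ have the form $\langle w,\Psi\rangle$ with $\|w\|\le C$. We also require that $g_j$, up to a constant, have this form with $\|w\|\le C\sqrt{A_\eta}$.

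For order $1$, translate $\Phi$ so that it vanishes at a fixed point of the support. Then $\|\Phi\|\le1$. Put $V=(1,\|\Phi\|^2,\Phi)$. Since $d(z,y)=\langle V(z),(\|\Phi(y)\|^2,1,-2\Phi(y))\rangle$, the map $\Psi=V\otimes V$ works. For the normalized distances, (8) and $\|\Theta\|^2=\frac12$ show that $\Psi=\bigoplus_{k\ge0}\sqrt{k+1}\,\Theta^{\otimes k}$ works.

We have $\int|f_j|\,d\mu\le\sqrt{\lambda_j}$, and $f_j-g_j$ has $\mu$-mean zero. So (1) gives $f_j-g_j=\langle w_j,\Psi\rangle$ with $\|w_j\|^2\le C(\lambda_j^{-1}+A_\eta)$. Therefore
$$\int(f_j-g_j)^2\,d(P-\mu)\le\|w_j\|^2\,\Big\|\int\Psi\otimes\Psi\,d(P-\mu)\Big\|.$$
The last norm has expectation at most $C/\sqrt n$. It changes by at most $C/n$ when one sample is changed. The bounded differences inequality bounds it by $C\sqrt{\log(2/\delta)/n}$ with probability at least $1-\delta$. Finally, $\int(f_j-g_j)^2\,d\mu\le\nu+\eta$. ∎

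*Proof of Corollary 4.1.* Let $\mu=(P+P')/2$, and let $u$ be the density of $P-P'$ with respect to $\mu$. Then $D(P,P')=\langle u,Ku\rangle$. Equality of the marginals gives $Gu=0$, so (5) gives $D\le0$. For the distance (2), equality in (6) forces $\int\Phi_b\otimes\Phi_{b'}\,d(P-P')=0$ for all $b,b'$. Together with equal marginals, this says that the joint survival functions of $(t_b,t_{b'})$ agree. ∎

*Proof of Theorem 3.6.* Write a centered sample as $\Sigma^{1/2}x$, with $x$ standard normal on the range of $\Sigma$, and let $y$ be an independent copy of $x$. Put
$$\theta_b=\Sigma^{1/2}c_b/\sigma_b,\qquad\alpha_b=l_b\sigma_b\Big/\sum_{b'}l_{b'}\sigma_{b'},\qquad M=\sum_b\alpha_b\theta_b\theta_b^T.$$
The $\theta_b$ are unit vectors with $\theta_b\cdot\theta_{b'}=\rho_{bb'}$. After rescaling $d$, we have $d=N(x-y)$ with $N(z)=\sum_b\alpha_b|\theta_b\cdot z|$. Also $\Sigma^{1/2}Q_0\Sigma^{1/2}=\frac2\pi M$, $\operatorname{tr}M=1$ and $\|M\|_{\rm op}=\varepsilon$. Since $N(z)^2\le z^TMz$, we have $|\nabla N|^2\le\varepsilon$. We abbreviate $\xi=\xi_1$.

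For a function $F$ with Hermite components $F_n$ of degree $n$, set
$$\|F\|_+^2=\sum_n(n+1)\|F_n\|^2,\qquad\|F\|_-^2=\sum_n\frac{\|F_n\|^2}{n+1}.$$
For a mean-zero polynomial $\psi$, put $u=\sum_n\nabla\psi_n/n$ and $u_b=\theta_b\cdot u$. Gaussian integration by parts gives $E[\psi F]=E[u\cdot\nabla F]$. Since $E|\nabla\psi_n|^2=n\|\psi_n\|^2$, we also have
$$\|u\|_+^2=\|\psi\|^2,\qquad E|u|^2=\sum_n\|\psi_n\|^2/n.\tag{9}$$
We prove our bounds for polynomials. They extend to $L^2$ because $K$ is bounded.

*Step 1: the quadratic form.* In the sense of distributions,
$$\tfrac12\nabla^2(N^2)=2N\sum_b\alpha_b\,\delta(\theta_b\cdot z)\,\theta_b\theta_b^T+\nabla N\nabla N^T.$$
For each $b$, write $x=(s,x')$ with $s=\theta_b\cdot x$ and $x'\perp\theta_b$, and define $y'$ likewise. Put $\omega(s)=\sqrt2\,e^{-s^2/2}$ and
$$m_b=EN(x'-y')=\frac2{\sqrt\pi}\sum_{b'}\alpha_{b'}\sqrt{1-\rho_{bb'}^2},\qquad\tau_b=\frac{\alpha_bm_b}{\sqrt\pi},\qquad n_b(x',y')=\frac{N(x'-y')}{m_b}.$$
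Terms with $m_b=0$ vanish and are omitted. Integrating by parts once in $x$ and once in $y$ gives $\langle\psi,K\tilde\psi\rangle=I(\psi,\tilde\psi)+J(\psi,\tilde\psi)$, where
$$I=\sum_b\tau_b\,E\big[\omega(s)\,n_b(x',y')\,u_b(s,x')\,\tilde u_b(s,y')\big],$$
$$J=E\big[(\nabla N(x-y)\cdot u(x))\,(\nabla N(x-y)\cdot\tilde u(y))\big].$$

For the linear function $\ell_v(x)=v\cdot x$ we have $u=v$. On linear functions, $I$ and $J$ therefore have matrices
$$Q_1=\sum_b\tau_b\theta_b\theta_b^T,\qquad Q_2=E\,\nabla N\nabla N^T=\frac2\pi\sum_{b,b'}\alpha_b\alpha_{b'}\arcsin(\rho_{bb'})\,\theta_b\theta_{b'}^T.$$
Both are positive semidefinite, and their sum is $\Sigma^{1/2}Q\Sigma^{1/2}$. Thus $K_Q=\Pi K\Pi$ and $\lambda_1\ge\xi$. Every $K_{Q'}$ satisfies $K_{Q'}=\Pi K_{Q'}\Pi$, so (a) follows. By (9) and $Q_1\preceq\xi I$,
$$\sum_b\tau_b\|u_b\|_+^2\le\xi\|\psi\|^2.\tag{10}$$

*Step 2: a lower bound on $\xi$.* Let $v$ be a unit top eigenvector of $M$, and put $v_b=\theta_b\cdot v$. The matrix $(\arcsin\rho_{bb'}-\rho_{bb'})$ is positive semidefinite, being a nonnegative combination of Schur powers of $(\rho_{bb'})$. Also,
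$$\sum_{b'}\alpha_{b'}\sqrt{1-\rho_{bb'}^2}\ge1-\theta_b^TM\theta_b\ge1-\varepsilon.\tag{11}$$
Therefore
$$\xi\ge\frac2\pi\Big[(1-\varepsilon)\sum_b\alpha_bv_b^2+|Mv|^2\Big]=\frac2\pi\varepsilon.\tag{12}$$

*Step 3: one-dimensional constants.* Let $h_i$ be the orthonormal Hermite polynomials, and put $A_{ij}=E[\omega h_ih_j]/\sqrt{(i+1)(j+1)}$. The generating function $E[\omega\,e^{(\zeta+\zeta')s-\zeta^2/2-\zeta'^2/2}]=e^{-(\zeta-\zeta')^2/4}$ shows that $A_{ij}=0$ when $i+j$ is odd. For $i+j=2k$ it gives
$$A_{ij}^2=\left(\frac{(2k)!}{4^kk!}\right)^2\frac1{(i+1)!\,(j+1)!}.$$
Put $T_k=\binom{2k}k4^{-k}/\big((k+1)(2k+1)\big)$. Summing binomial coefficients over $i+j=2k$, the terms with $i,j$ even total $T_k$, and those with $i,j$ odd total $(1-4^{-k})T_k$. The series for $\arcsin$ and for the Catalan numbers give $\sum_kT_k=\pi-2$, and
$$\|\omega-1\|_-^2=\sum_{j\ge1}A_{0j}^2=\sum_{k\ge1}\frac{\binom{2k}k}{16^k(2k+1)}=\frac\pi3-1.$$
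Since $A_{00}=1$, $T_1=\frac1{12}$ and $T_2=\frac1{40}$, we obtain
$$\sum_{i,j\ge2\text{ even}}A_{ij}^2=\pi-3-2\Big(\frac\pi3-1\Big)=\frac\pi3-1,$$
$$\sum_{i,j\text{ odd}}A_{ij}^2\le\pi-3-\frac1{48}-\frac1{640}<0.346^2.$$
Bounding operator norms by Hilbert–Schmidt norms, we conclude that for functions $F$ of $s$,
$$E[\omega F^2]\le c\,\|F\|_+^2,\qquad c=\begin{cases}\sqrt{\pi/3-1}&\text{if }F\text{ is even with mean zero},\\0.346&\text{if }F\text{ is odd}.\end{cases}\tag{13}$$

Next let $w_b(x')=E_{y'}n_b(x',y')$ and $\delta_b^2=\mathrm{Var}(w_b)$. The function $w_b$ is even with mean $1$, so $w_b-1$ has only Hermite components of degree at least $2$. It is a convex combination of functions of the form $E_Y|X-Y|/E|X-Y|$, with $X$ a standard normal coordinate of $x'$ and $Y$ an independent standard normal.

For standard normal $U,V$ with correlation $\rho$, we have $E|UV|=\frac2\pi(\sqrt{1-\rho^2}+\rho\arcsin\rho)$. Taking $\rho=\frac12$ and using Minkowski's inequality,
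$$\delta_b^2\le\frac{\sqrt3}2+\frac\pi{12}-1<0.12783.\tag{14}$$

*Step 4: nonlinear functions.* Suppose that $\psi$ has mean zero and is either even, or odd with no linear part. In both cases $Eu=0$.

The kernel $n_b$ is a squared Hilbert distance, so its quadratic form is nonpositive on mean-zero functions. Applying this to $F-EF$ gives
$$E[n_bF(x')F(y')]\le2(EF)E[Fw_b]-(EF)^2\le(E[Fw_b])^2.$$
Hence $I(\psi,\psi)\le\sum_b\tau_bE[\omega\,(u_b^0+u_b^1)^2]$, where $u_b^0=E[u_b\mid s]$ and $u_b^1=E[u_b(w_b-1)\mid s]$.

If $\psi$ is even, then $u_b^0$ is odd. If $\psi$ is odd, then $u_b^0$ is even with mean zero. So (13) applies to $u_b^0$. Only components of $u_b$ of degree at least $2$ in $x'$ contribute to $u_b^1$, and $\omega\le\sqrt2$. Therefore
$$E[\omega\,(u_b^1)^2]\le\tfrac{\sqrt2}3\,\delta_b^2\,\|u_b-u_b^0\|_+^2.$$
Now $\|u_b\|_+^2=\|u_b^0\|_+^2+\|u_b-u_b^0\|_+^2$. The triangle and Cauchy–Schwarz inequalities, followed by (10), give
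$$I(\psi,\psi)\le\Big(c+\tfrac{\sqrt2}3\max_b\delta_b^2\Big)\xi\|\psi\|^2\le(c+0.0603)\,\xi\|\psi\|^2.\tag{15}$$

For $J$, use $UV\le(U+V)^2/4$ and $Eu=0$:
$$J(\psi,\psi)\le\frac\varepsilon4E|u(x)+u(y)|^2=\frac\varepsilon2E|u|^2.$$
By (9) and (12), this is at most $\frac\pi8\xi\|\psi\|^2$ for even $\psi$, and at most $\frac\pi{12}\xi\|\psi\|^2$ for odd $\psi$. Adding (15),
$$\langle\psi,K\psi\rangle\le\begin{cases}0.8\,\xi\|\psi\|^2&\text{if }\psi\text{ is even},\\0.54\,\xi\|\psi\|^2&\text{if }\psi\text{ is odd}.\end{cases}\tag{16}$$

*Step 5: coupling to linear functions.* Let $\psi$ be odd with no linear part and $\|\psi\|=1$. Let $|v|=1$, and put $v_b=\theta_b\cdot v$ and $\zeta=v^TQ_2v$. Since $Eu_b=0$,
$$I(\psi,\ell_v)=\sum_b\tau_bv_b\,E[(\omega w_b-1)u_b].$$
Write $\omega w_b-1=(\omega-1)+\omega(w_b-1)$. These two terms have disjoint Hermite expansions, the second has degree at least $2$, and $E\omega^2=2/\sqrt3$. Thus
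$$\|\omega w_b-1\|_-^2\le\frac\pi3-1+\frac{2\delta_b^2}{3\sqrt3}<0.09641.\tag{17}$$
We have $\sum_b\tau_bv_b^2=v^TQ_1v\le\xi-\zeta$. Cauchy–Schwarz and (10) then give $I(\psi,\ell_v)^2\le0.09641\,\xi(\xi-\zeta)$.

For $J$, put $z=(x-y)/\sqrt2$ and $F(z)=\nabla N(z)\,(\nabla N(z)\cdot v)$. Then $J(\psi,\ell_v)=E[u(x)\cdot F(z)]$. The function $F$ is even, $E|F|^2\le\varepsilon\zeta$, and $|EF|\ge v\cdot EF=\zeta$. Conditioning on $x$ multiplies the degree-$n$ component of $F$ by $2^{-n/2}$. Since $Eu=0$ and $E|u|^2\le\frac13$,
$$J(\psi,\ell_v)^2\le\frac{\zeta(\varepsilon-\zeta)}{12}.\tag{18}$$
Put $\bar\zeta=\zeta/\xi$. Using $(I+J)^2\le2I^2+2J^2$ and (12),
$$\frac{\langle\psi,K\ell_v\rangle^2}{\xi^2}\le0.19282\,(1-\bar\zeta)+\frac{\bar\zeta(\pi/2-\bar\zeta)}6\le0.19282+\frac32\Big(\frac\pi{12}-0.19282\Big)^2<0.45^2.\tag{19}$$

*Step 6: proof of (b).* The operator $K$ preserves parity. If $\lambda>\kappa_2\xi$, then (16) forces the even part of $f$ to vanish. Write $f=h+\psi$ with $h=\Pi f$. By (16) and (19),
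$$\lambda\|\psi\|^2=\langle\psi,Kh\rangle+\langle\psi,K\psi\rangle\le\kappa_0\xi\|h\|\,\|\psi\|+\kappa_1\xi\|\psi\|^2.$$
This is the first inequality in (4). The second follows from $\lambda h-K_Qh=\Pi K\psi$ and (19).

Since $\lambda_1\ge\xi$, the first coordinate satisfies $\|\psi\|\le\frac{0.45}{0.46}\|h\|<\|h\|$. Taking the inner product of $\lambda_1h-K_Qh$ with $h$ and using (4) gives
$$(\lambda_1/\xi-1)(\lambda_1/\xi-\kappa_1)\le\kappa_0^2.\tag{20}$$
Hence $\lambda_1\le1.28\,\xi$.

*Step 7: proof of (c).* We improve the bounds on $\delta_b$ and $J$. The function $m_bw_b$ is $\sqrt\varepsilon$-Lipschitz. The Gaussian Poincaré inequality, (11) and (14) therefore give $\delta_b^2\le C\varepsilon$.

We also use the inequality of Guo and Zhang (2022), in the form
$$\mathrm{Var}\Big(\sum_b\alpha_bF_b(\theta_b\cdot y)\Big)\le\varepsilon\sum_b\alpha_b\mathrm{Var}\big(F_b(\theta_b\cdot y)\big).\tag{21}$$
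To verify it, expand in Hermite polynomials. Degree $n\ge1$ involves the matrix $(\sqrt{\alpha_b\alpha_{b'}}\,\rho_{bb'}^n)$. For $n=1$ this has norm $\varepsilon$, and Schur multiplication by a correlation matrix does not increase the norm.

Applying (21) to $\nabla N\cdot v$ gives $Q_2\preceq\varepsilon^2I$. So (18) yields $|J(\psi,\ell_v)|\le\varepsilon^{3/2}$.

For $J(\psi,\psi)$, write $\nabla N(x-y)\cdot u(x)=B_1(x)+B_2(x,y)$, where $B_1$ is the expectation over $y$. Then $\|B_1\|^2\le\varepsilon E|u|^2$. Applying (21) with $x$ fixed gives $\|B_2\|^2\le\varepsilon^2E|u|^2$. Since $\nabla N$ is odd,
$$J(\psi,\psi)=-E\big[(B_1(x)+B_2(x,y))(B_1(y)+B_2(y,x))\big]\le2\|B_1\|\,\|B_2\|+\|B_2\|^2\le3\varepsilon^{3/2}\|\psi\|^2.$$

By (12), $\varepsilon^{3/2}\le C\sqrt\varepsilon\,\xi$. Combining these estimates with the first inequalities in (15) and (17), we get (16) and (19) with the constants stated in (c). Step 6 now gives (4).

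At $\kappa_0=\kappa_1=\sqrt{\pi/3-1}$ we have $\big(1+\kappa_0^2/(1-\kappa_1)^2\big)^{-1}>0.928$, and (20) gives $\lambda_1<1.06\,\xi$. The two consequences in (c) follow for small $\varepsilon$. For other $\varepsilon$ they follow from (b), after enlarging $C$.

Finally, (11) gives $-\frac2\pi\varepsilon^2I\preceq Q_1-\frac2\pi M\preceq0$, while $0\preceq Q_2\preceq\varepsilon^2I$. Hence
$$\big\|Q_1+Q_2-\tfrac2\pi M\big\|_{\rm op}\le\varepsilon^2\le\tfrac\pi2\varepsilon\xi.\qquad∎$$
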